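\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[An elimination procedure for planar algebra factors.]{An elimination procedure for the factors associated to a subfactor planar algebra.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guionnet, Jones and Shlyakhtenko proved that the factors $M_k$ associated to a finite-depth subfactor planar algebra of index $\delta^2$ and global index $I$ are the interpolated free group factors $L(\mathbb{F}(1+2\delta^{-2k}(\delta-1)I))$. We give a short proof which needs neither amalgamated free products nor the theory of free dimension. It consists of finitely many repetitions of one step, the polar decomposition of a rectangular circular element. About interpolated free group factors it uses only their definition and the compression formula.
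\end{abstract}

\maketitle

\section{Introduction.}

In this paper we determine, by an elementary procedure, the isomorphism class of the factors that Guionnet, Jones and Shlyakhtenko attach to a finite-depth planar algebra.

Let $\mathcal{P}$ be a subfactor planar algebra of index $\delta^2$. Write $M_k$ for the von Neumann algebra obtained by the GNS construction from the graded algebra $(\mathcal{P},\wedge_k,Tr_k)$ of \cite[Definitions 7 and 8]{GJS10}; the definition is recalled in \S\ref{sec:planar}. We give a new proof of the main theorem of \cite{GJS11}:

\begin{thm}\label{thm:main}
If $\mathcal{P}$ has finite depth and global index $I$, then for every $k\geq0$
\[
M_k\cong L(\mathbb{F}(r_k)),\qquad r_k=1+2\delta^{-2k}(\delta-1)I.
\]
\end{thm}

Here $I=\frac12\sum_v\mu(v)^2$, where $v$ runs over the vertices of the principal graph and $\mu$ is its Perron--Frobenius eigenvector with $\mu(*)=1$. In the degenerate case $\delta=1$ we read $L(\mathbb{F}(1))$ as $L(\mathbb{Z})$.

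Each $M_k$ is an amplification of an algebra $\mathfrak{N}$ generated by a projection for each vertex of a graph and a rectangular circular element for each edge. This reduction is due to \cite{GJS10,GJS11,KS11}, and we reprove it for all $k$ at once. The difficulty lies in identifying $\mathfrak{N}$. In \cite{GJS11} this is done by appeal to Dykema's structure theory of amalgamated free products \cite{Dyk93,Dyk11}. Kodiyalam and Sunder \cite{KS11} showed independently, also through amalgamated free products, that one obtains interpolated free group factors. Hartglass \cite{Har13} treated arbitrary weights and infinite depth by a case analysis on subgraphs, using standard embeddings and lemmas of Dykema and Redelmeier \cite{DR13}.

Our main step, carried out in \S\ref{sec:N}, replaces this theory. We let a single subalgebra $N$ grow inside $\mathfrak{N}$. Adjoining a circular element that runs from $N$ to a vertex adds part of that vertex to $N$, and replaces a corner of $N$ by its free product with $L(\mathbb{Z})$. The unused generators remain circular, so the step can be repeated. The eigenvector equation keeps the process from stalling, and after finitely many steps no vertex is left. Factoriality and the value of $r_k$ come out along the way.

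The individual moves have well-known ancestors. Producing matrix units by polar decomposition of circular elements goes back to Voiculescu \cite{Voi90}, and cutting generators into squares to Dykema \cite{Dyk94} and R\u{a}dulescu \cite{Rad94}. Lemma \ref{lem:step}(a) is a relative of the lemmas in \cite{Dyk93,DR13} that add a free factor to a corner. The iteration is modeled on the bidiagonalization of Gaussian matrices (see \S\ref{sec:matrices}).

We mention that, by the recent preprints \cite{OAI26,Shl26}, the factors $L(\mathbb{F}(r))$, $r>1$, are all isomorphic. This does not by itself place $M_k$ among them, and we make no use of it.

\section{Generators associated to a planar algebra.}\label{sec:planar}

Fix $k\geq0$. For $i+j+n$ even, let $V_{i,j}(n)$ be the space of elements of $\mathcal{P}$ drawn as boxes with $i$ strings on the left, $j$ on the right and $n$ on top. The region along the bottom is unshaded if $k$ is even and shaded if $k$ is odd. Put $V(n)=\bigoplus_{i,j}V_{i,j}(n)$ and $V=\bigoplus_nV(n)$.

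The product $xy$ is formed by placing $x$ to the left of $y$ and joining the facing strings; it is zero if their numbers differ. The adjoint is reflection in a vertical line. For $x\in V_{i,i}(n)$, the number $\Tr(x)$ is obtained by joining the left strings to the right strings underneath the box, and summing over all Temperley--Lieb diagrams that cap off the top strings. We set $\Tr=0$ on $V_{i,j}(n)$ for $i\neq j$. This is a trace, because $\mathcal{P}$ is spherical and the set of Temperley--Lieb diagrams is invariant under rotation. If $1_k\in V_{k,k}(0)$ consists of $k$ horizontal strings, then $(1_kV1_k,\Tr)$ is the algebra $(\mathcal{P},\wedge_k,Tr_k)$.

Let $\Gamma$ be the principal graph of $\mathcal{P}$ if $k$ is even, and the dual principal graph if $k$ is odd. We recall its standard description. The algebra $V(0)$ is an increasing union of finite-dimensional $C^*$-algebras, and the vertices of $\Gamma$ are the equivalence classes of its minimal projections. Choose in each class $v$ a projection $p_v$ lying in some $V_{i,i}(0)$; the parity of $v$ is that of $i$, and $\mu(v)=\Tr(p_v)$. Let $p_v^+$ be $p_v$ with a horizontal string added on top. The number of edges between $v$ and $w$ is $\dim p_v^+V(0)p_w$, which equals $\dim p_vV(1)p_w$ by bending a string. The graph $\Gamma$ is finite, connected and bipartite.

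Let $E$ be the set of oriented edges and $E_+$ the set of those starting at an even vertex. An edge $e$ runs from $s(e)$ to $t(e)$, and $e^o$ is its reverse. The equality $\Tr(p_v^+)=\delta\mu(v)$ reads
\begin{equation}\label{eq:PF}
\sum_{s(e)=v}\mu(t(e))=\delta\mu(v).
\end{equation}
Multiplying by $\mu(v)$ and summing over the even, or over the odd, vertices shows that the two halves of $\Gamma$ contribute equally to $\sum\mu(v)^2$. Rotation by $180^\circ$ matches the odd vertices of the principal graph with those of the dual graph, and preserves $\mu$. So for either parity of $k$,
\begin{equation}\label{eq:I}
\sum_v\mu(v)^2=2I,\qquad\sum_{e\in E_+}\mu(s(e))\mu(t(e))=\delta I.
\end{equation}

On $p_vV(1)p_w$ the form $\Tr(xy^*)$ is the inner product of $\mathcal{P}$. For $v$ even and $w$ odd, choose an orthogonal basis $(y_e)$ of this space, indexed by the edges from $v$ to $w$, with $\Tr(y_ey_e^*)=\mu(v)\mu(w)$. Put $y_{e^o}=y_e^*$. Since $\Tr$ is a trace, these form a basis of $p_wV(1)p_v$ with the same properties. Finally, let $F=\sum_vp_v$.

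\begin{lem}\label{lem:planar}
(a) The elements $p_v$ and $y_e$ generate the algebra $FVF$.\\
(b) Write the edges of a closed path $e_1\cdots e_n$ around a circle, with the vertices of the path between them. Then
\[
\Tr(y_{e_1}\cdots y_{e_n})=\sum_\pi\prod_\rho\mu(v_\rho).
\]
Here $\pi$ runs over the non-crossing pairings in which each chord joins an edge to its reverse, $\rho$ runs over the regions into which $\pi$ cuts the disc, and $v_\rho$ is the vertex written on the boundary of $\rho$.\\
(c) There is a trace-preserving $*$-isomorphism $1_kV1_k\cong f(M_{m\times m}\otimes FVF)f$ for some $m$ and some projection $f=\operatorname{diag}(p_{v_1},\dots,p_{v_m})$ with $\Tr(f)=\delta^k$.
\end{lem}

\begin{proof}
(a) We treat $x\in p_vV(n)p_w$ by induction on $n$. If $n=0$, then $x\in\mathbb{C}p_v$. Otherwise bend the first top string of $x$ to the left, obtaining $x'\in p_v^+V(n-1)p_w$. Write $p_v^+=\sum u_ju_j^*$ with $u_j\in V(0)$ and $u_j^*u_j=p_{v_j}$. Then $x'=\sum u_j(u_j^*x')$. Bending the string back gives $x=\sum\hat u_j(u_j^*x')$, where $\hat u_j\in p_vV(1)p_{v_j}$ is a linear combination of the $y_e$ and $u_j^*x'\in p_{v_j}V(n-1)p_w$.

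(b) Joining the two top strings of $y_ey_{e'}$ gives an element of $p_{s(e)}V(0)p_{t(e')}$, hence a multiple of $p_{s(e)}$. Taking traces, we find that it is $\mu(t(e))p_{s(e)}$ if $e'=e^o$, and zero otherwise. Now evaluate a Temperley--Lieb diagram by removing innermost caps one at a time. The result vanishes unless every cap joins an edge to its reverse. In that case each cap contributes the weight of the region just inside it, and the trace of the remaining projection is the weight of the outer region.

(c) Write $1_k=\sum_{j=1}^mu_ju_j^*$ with $u_j\in V(0)$ and $u_j^*u_j=p_{v_j}$, and send $x$ to $(u_i^*xu_j)_{ij}$. Then $\Tr(f)=\Tr(1_k)=\delta^k$.
\end{proof}

\section{Rectangular circular systems.}

From now on, von Neumann algebras carry a finite faithful normal trace $\Tr$, not necessarily normalized. Freeness always refers to the normalized trace $\tau$ of the algebra or corner in question. We use the following formula \cite[Theorem 14.4]{NS06}: if $\{x_1,\dots,x_n\}$ is free from $\{b_1,\dots,b_n\}$, then
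\begin{equation}\label{eq:NS}
\tau(x_1b_1\cdots x_nb_n)=\sum_{\pi\in NC(n)}\kappa_\pi[x_1,\dots,x_n]\,\tau_{K(\pi)}[b_1,\dots,b_n],
\end{equation}
where $\kappa$ denotes free cumulants and $K(\pi)$ is the Kreweras complement of $\pi$.

Let $p_i,q_i$ be countably many projections in a von Neumann algebra $B$. Let $c_i$ be $*$-free circular elements, $*$-free from $B$, with $\tau(c_i^*c_i)=\Tr(1)$. A family $(y_i)$ is a \emph{circular system over $B$} if its joint $*$-distribution with $B$ is that of $(p_ic_iq_i)$. We call $y_i$ a \emph{block}, $p_i$ and $q_i$ its left and right \emph{sides}, and $\Tr(p_i)\Tr(q_i)$ its \emph{area}. Any block may be replaced by its adjoint, with the sides exchanged.

Let $z_1,\dots,z_n$ be blocks or their adjoints. Suppose that $b_j\in B$ is supported on the left by the right side of $z_j$, and on the right by the left side of $z_{j+1}$ (indices mod $n$). Write $z_1,b_1,\dots,z_n,b_n$ around a circle. Then \eqref{eq:NS} gives
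\begin{equation}\label{eq:wick}
\Tr(z_1b_1\cdots z_nb_n)=\sum_\pi\prod_\rho\Tr(b_\rho).
\end{equation}
Here $\pi$ runs over the non-crossing pairings in which each chord joins some $y_i$ to $y_i^*$, and $b_\rho$ is the product, in cyclic order, of the $b_j$ on the boundary of the region $\rho$. The powers of $\Tr(1)$ cancel because there are $n/2$ chords and $n/2+1$ regions. As \eqref{eq:wick} determines all moments, it characterizes circular systems among families with $y_i=p_iy_iq_i$.

Let $\mathfrak{N}$ be the von Neumann algebra generated by $\bigoplus_v\mathbb{C}p_v$, with $\Tr(p_v)=\mu(v)$, and a circular system $(Y_e)_{e\in E_+}$ over it, where $Y_e$ has sides $p_{s(e)}$ and $p_{t(e)}$.

\begin{cor}\label{cor:corner}
$M_k\cong f(M_{m\times m}\otimes\mathfrak{N})f$, with $f$ as in Lemma \ref{lem:planar}(c).
\end{cor}

\begin{proof}
By Lemma \ref{lem:planar}(b) and \eqref{eq:wick}, the families $(p_v,y_e)$ and $(p_v,Y_e)$ have the same $*$-moments; words that are not closed paths have trace zero in both. The trace of $\mathfrak{N}$ is faithful, so by Lemma \ref{lem:planar}(a) the assignment $y_e\mapsto Y_e$ defines a trace-preserving $*$-homomorphism $FVF\to\mathfrak{N}$ with weakly dense range. Now apply Lemma \ref{lem:planar}(c).
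\end{proof}

\begin{lem}\label{lem:blocks}
Let $(y_i)$ be a circular system over $B$ with sides $p_i,q_i$.\\
(a) The blocks other than $y_1$ form a circular system over $W^*(B,y_1)$.\\
(b) Let $u_{i\alpha},v_{i\gamma}\in B$ be countably many partial isometries with $\sum_\alpha u_{i\alpha}^*u_{i\alpha}=p_i$ and $\sum_\gamma v_{i\gamma}v_{i\gamma}^*=q_i$. Then the elements $u_{i\alpha}y_iv_{i\gamma}$ form a circular system with sides $u_{i\alpha}u_{i\alpha}^*$ and $v_{i\gamma}^*v_{i\gamma}$. It has the same total area as $(y_i)$ and generates the same von Neumann algebra over $B$.\\
(c) If a block $y$ has left side $p$ and right side $q$, and $0<\Tr(q)\leq\Tr(p)$, then in the corner defined by $q$ the element $y^*y$ is free from $qBq$ and has a non-atomic law.
\end{lem}

We refer to (b) as \emph{cutting} when the partial isometries are projections, and as \emph{moving} when only one is used on each side of a block.

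\begin{proof}
(a) The family $(c_i)_{i\neq1}$ is $*$-free from $W^*(B,c_1)$.

(b) Expand a moment of the new elements by \eqref{eq:wick}. A chord joining $u_{i\alpha}y_iv_{i\gamma}$ to the adjoint of $u_{i\alpha'}y_iv_{i\gamma'}$ puts the factor $u_{i\alpha}u_{i\alpha'}^*$ into one adjacent region and $v_{i\gamma'}^*v_{i\gamma}$ into the other. The term vanishes unless $\alpha=\alpha'$ and $\gamma=\gamma'$, in which case these factors are the new sides. This is \eqref{eq:wick} for the new family. The area is clearly unchanged, and $y_i=\sum_{\alpha,\gamma}u_{i\alpha}^*(u_{i\alpha}y_iv_{i\gamma})v_{i\gamma}^*$.

(c) Put $\theta=\Tr(q)$ and $\lambda=\Tr(p)/\theta$, and apply \eqref{eq:wick} to $y^*pyb_1\cdots y^*pyb_n$ with $b_j\in qBq$. Every non-crossing pairing occurs, and each region carries either only $p$'s or only $b_j$'s. The regions of the first kind form a partition $\sigma\in NC(n)$, each $\sigma$ arises exactly once, and the regions of the second kind form $K(\sigma)$. Since $|\sigma|+|K(\sigma)|=n+1$, the trace $\tau=\theta^{-1}\Tr$ of the corner satisfies
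\[
\tau(y^*yb_1\cdots y^*yb_n)=\theta^n\sum_{\sigma\in NC(n)}\lambda^{|\sigma|}\tau_{K(\sigma)}[b_1,\dots,b_n].
\]
By \eqref{eq:NS}, $\theta^{-1}y^*y$ is free from $qBq$ and all its free cumulants equal $\lambda$. Its law is therefore the free Poisson law of rate $\lambda\geq1$, which has a density.
\end{proof}

We next recall the interpolated free group factors \cite{Dyk94,Rad94}, in the form of \cite[Definition 2.1, Proposition 2.2, Theorem 2.4]{Dyk94}. Let $R$ be the hyperfinite II$_1$ factor, $(S_j)$ a semicircular family free from $R$, and $f_j\in R$ nonzero projections. Then $W^*(R,\{f_jS_jf_j\})$ is a II$_1$ factor which depends only on $r=1+\sum\tau(f_j)^2$. It is denoted $L(\mathbb{F}(r))$, and is the usual free group factor when $r$ is an integer. Its amplification by $\gamma>0$ is $L(\mathbb{F}(1+\gamma^{-2}(r-1)))$. Adding one more generator with $f_j=1$ shows that $L(\mathbb{F}(r))*L(\mathbb{Z})\cong L(\mathbb{F}(r+1))$.

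Let us say that a II$_1$ factor $(N,\Tr)$ \emph{has excess} $\beta>0$ if
\begin{equation}\label{eq:excess}
qNq\cong L(\mathbb{F}(1+\beta\Tr(q)^{-2}))
\end{equation}
for some nonzero projection $q\in N$. (We do not assert that $\beta$ is unique.) By the compression formula, the corner defined by any nonzero projection of $M_{m\times m}\otimes N$ is then given by the same expression.

\begin{lem}\label{lem:inside}
If $N$ has excess $\beta$ and $(y_i)$ is a finite circular system over $N$ of total area $A$, then $W^*(N,\{y_i\})$ has excess $\beta+2A$.
\end{lem}

\begin{proof}
Write $N=W^*(R,\{f_jS_jf_j\})$ with $\sum\tau(f_j)^2=\beta\Tr(1)^{-2}$. Using binary expansions, cut the blocks into countably many pieces whose sides have normalized traces that are powers of $1/2$. Cut the longer side of each piece into equal parts, so that the two sides of every piece have the same trace. Then move each piece so that both of its sides are one projection $g_l\in R$. The system is now distributed as $(g_lc_lg_l)$, and $\sum\tau(g_l)^2=A\Tr(1)^{-2}$. The real and imaginary parts of the $c_l$ may be taken to form, together with the $S_j$, a semicircular family free from $R$. So $W^*(N,\{y_i\})$ is by definition $L(\mathbb{F}(1+(\beta+2A)\Tr(1)^{-2}))$.
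\end{proof}

\section{The algebra $\mathfrak{N}$.}\label{sec:N}

A \emph{presentation} of $\mathfrak{N}$ consists of a unital von Neumann subalgebra
\[
B=N\oplus\mathbb{C}a_1\oplus\dots\oplus\mathbb{C}a_\ell\subset\mathfrak{N}\qquad(\ell\geq0)
\]
and a finite circular system over $B$ which, together with $B$, generates $\mathfrak{N}$. We call the nonzero projections $a_j$ the \emph{atoms}, and we require the following.
\begin{enumerate}
\item[(i)] Each side of a block is an atom or a nonzero projection of $N$, and no block has the same atom on both sides.
\item[(ii)] The graph whose vertices are $N$ and the atoms, and whose edges are the blocks, is connected.
\item[(iii)] Each atom satisfies $\Tr(a)\leq d(a)$, where $d(a)$ is the sum, over the blocks having $a$ as a side, of the trace of the other side.
\end{enumerate}
A block is \emph{mixed} if one side is an atom and the other is a projection $q\in N$; its \emph{width} is then $\Tr(q)$. The \emph{balance} of the presentation is
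\[
\Delta=2\,(\text{total area of the blocks})-\sum_j\Tr(a_j)^2.
\]

The following lemma describes how to \emph{eliminate} a mixed block.

\begin{lem}\label{lem:step}
Let $y$ be a mixed block with sides $a$ and $q\in N$, of width $\theta\leq\Tr(a)$. Let $N'$ be the weak closure of the $*$-algebra generated by $N$ and $y$.\\
(a) The unit of $N'$ is $1_N+a'$, where $a'\leq a$ is equivalent to $q$ in $N'$, and
\[
qN'q\cong qNq*L(\mathbb{Z}).
\]
(b) Put $a''=a-a'$. Replace $N$ by $N'$ and the atom $a$ by $a''$, discard $y$, and cut every other block at $a$ according to $a=a'+a''$ (omitting $a''$ if it is zero). The result is a presentation of $\mathfrak{N}$ with balance $\Delta-\theta^2$.
\end{lem}

\begin{proof}
(a) We may assume that $y=ayq$. By Lemma \ref{lem:blocks}(c), $y^*y$ has support $q$. So the polar decomposition $y=u|y|$ has $u^*u=q$ and $a':=uu^*\leq a$, and the unit of $N'$ is $1_N+a'$.

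Since $Ny=0$ and $y^2=0$, in a nonzero word in $N$, $y$, $y^*$ that begins and ends with $q$, the letters $y$ and $y^*$ occur only in the combination $y^*y=qy^*yq$. Hence $qN'q$ is generated by $qNq$ and $y^*y$. By Lemma \ref{lem:blocks}(c) these are free, and $y^*y$ generates a copy of $L(\mathbb{Z})$.

(b) The algebra $W^*(B,y)$ is the direct sum of $N'$, of $\mathbb{C}a''$, and of the summands given by the other atoms. By Lemma \ref{lem:blocks}(a),(b), the new blocks form a circular system over it, and together with it they generate $\mathfrak{N}$. Condition (i) is clear.

For (iii), cutting does not change $d$ at the other atoms. If $a''\neq0$, then
\[
d(a'')=d(a)-\theta\geq\Tr(a)-\theta=\Tr(a'')>0.
\]
For (ii), every atom that was adjacent to $a$ is now adjacent to $N'$, so all atoms other than $a''$ are still connected to $N'$. If $a''\neq0$, then $d(a'')>0$ shows that $a''$ is adjacent to some other vertex, so it is connected to $N'$ as well.

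Finally, the balance changes by $-2\theta\Tr(a)+\Tr(a)^2-(\Tr(a)-\theta)^2=-\theta^2$.
\end{proof}

\begin{lem}\label{lem:iterate}
If $\mathfrak{N}$ has a presentation with balance $\Delta$ in which $N$ is a factor with excess $\beta$, then $\mathfrak{N}$ is a factor with excess $\beta+\Delta$.
\end{lem}

\begin{proof}
We use induction on the number of atoms. If there are none, this is Lemma \ref{lem:inside}. Otherwise there are mixed blocks, by (ii); let $\varepsilon>0$ be the least of their widths.

Choose a mixed block, with atom $a$. If its width exceeds $\Tr(a)$, cut its side in $N$ in two so that one piece has width $\Tr(a)$, and choose that piece instead; this preserves (i)--(iii) and $\Delta$. Eliminate the chosen block, and let $q$ and $\theta$ be as in Lemma \ref{lem:step}. Since $N$ is a factor and $a'$ is equivalent to $q$, the projection $q$ has full central support in $N'$. Moreover,
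\[
qN'q\cong L(\mathbb{F}(1+\beta\theta^{-2}))*L(\mathbb{Z})\cong L(\mathbb{F}(1+(\beta+\theta^2)\theta^{-2})).
\]
So $N'$ is a factor with excess $\beta+\theta^2$, and the sum of excess and balance is unchanged.

If $\theta=\Tr(a)$, an atom has disappeared and the induction hypothesis applies. If $\theta<\Tr(a)$, no preliminary cut was made, so the total trace of the atoms has dropped by $\theta\geq\varepsilon$. The mixed blocks created by the step have width $\theta$, and the surviving ones keep their widths. We may therefore repeat the step with the same $\varepsilon$. As the atoms have finite total trace, the case $\theta=\Tr(a)$ occurs after finitely many repetitions.
\end{proof}

It remains to start the process.

\begin{prop}\label{prop:N}
If $\delta>1$, then $\mathfrak{N}$ is a factor with excess $2(\delta-1)I$.
\end{prop}

\begin{proof}
Let $o$ be a vertex at which $\mu$ is smallest, and put $\theta=\mu(o)$. Take $N=\mathbb{C}p_o$, with atoms $p_v$, $v\neq o$, and blocks $Y_e$. This is a presentation, because $\Gamma$ is connected and bipartite and $d(p_v)=\delta\mu(v)$ by \eqref{eq:PF}. By \eqref{eq:I}, its balance is $2(\delta-1)I+\theta^2$. Eliminate a block joining $o$ to a neighbor $w$. We obtain $N_1\cong M_{2\times2}\otimes L(\mathbb{Z})$, whose unit is the sum of the equivalent projections $p_o$ and $a'\leq p_w$.

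Suppose that $\Gamma$ has at least three vertices. Then some third vertex $x$ is adjacent to $o$ or $w$, so there is a mixed block with sides $p_x$ and either $p_o$ or $a'$. Its width is $\theta\leq\mu(x)$. Eliminating it gives
\[
N_2\cong M_{3\times3}\otimes(L(\mathbb{Z})*L(\mathbb{Z}))=M_{3\times3}\otimes L(\mathbb{F}(2)),
\]
which has excess $\theta^2$. The balance is now $2(\delta-1)I-\theta^2$, and Lemma \ref{lem:iterate} finishes the proof.

Otherwise $\Gamma$ consists of two vertices joined by $n$ edges, so $\mu\equiv1$, $\delta=n$, $I=1$ and $a'=p_w$. Move the remaining $n-1$ blocks so that all their sides equal $p_o$. By \eqref{eq:wick} they are then $*$-free circular elements of $p_o\mathfrak{N}p_o$, $*$-free from $p_oN_1p_o\cong L(\mathbb{Z})$, and together with it they generate this corner. Thus $\mathfrak{N}\cong M_{2\times2}\otimes L(\mathbb{F}(2n-1))$, which has excess $2(n-1)$.
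\end{proof}

\subsection{Proof of Theorem \ref{thm:main}.}

Let $\delta>1$. By Corollary \ref{cor:corner}, $M_k$ is the corner of $M_{m\times m}\otimes\mathfrak{N}$ defined by a projection of trace $\delta^k$. Proposition \ref{prop:N} and \eqref{eq:excess} give
\[
M_k\cong L(\mathbb{F}(1+2(\delta-1)I\,\delta^{-2k})).
\]
If $\delta=1$, then $\Gamma$ is a single edge and $f$ is a single $p_v$. The first elimination above gives $\mathfrak{N}\cong M_{2\times2}\otimes L(\mathbb{Z})$, so $M_k\cong L(\mathbb{Z})$.\qed

\subsection{An example.}

For the graph $A_3$ the weights are $1,\sqrt2,1$, with $\delta=\sqrt2$ and $I=2$. Put $\theta=\sqrt2-1$. After the two initial eliminations $N$ has excess $1$, and there remain one atom of trace $\theta$ and one mixed block of width $1$. Cut this block into pieces of widths $\theta$ and $1-\theta$. Eliminating the first piece removes the atom and adds $\theta^2$ to the excess. The second piece then adds $2\theta(1-\theta)$, by Lemma \ref{lem:inside}. The total is $1+2\theta-\theta^2=4\sqrt2-4$, so $M_0\cong L(\mathbb{F}(4\sqrt2-3))$.

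\section{Elimination and Gaussian matrices.}\label{sec:matrices}

We close with the picture behind \S\ref{sec:N}, which plays no role in the proofs. In the matrix model of \cite{GJS10}, $Y_e$ corresponds to a Gaussian matrix of size about $\mu(s(e))n\times\mu(t(e))n$. Lemma \ref{lem:step} corresponds to changing the basis at one vertex so that a tall Gaussian matrix becomes a square positive matrix stacked on zeros. By unitary invariance, the other matrices remain independent and Gaussian. Performed one column or row at a time, this is the reduction of a Gaussian matrix to bidiagonal form used in \cite{Sil85,DE02}. In this picture $n^2\Delta$ is the number of real parameters in the remaining matrices, less the dimension of the unitary groups still acting at the atoms.

\end{document}
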